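\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\calW}{{\mathcal W}}
\newcommand{\calX}{{\mathcal X}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}

\begin{document}

\title{The bias in the spin of Gaussian primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Friedlander and Iwaniec showed that the spins of the Gaussian primes cancel
with a power saving. We prove that square-root cancellation, uniform in a
twisting character, is false, and that in mean square over a family of twists
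the sums grow like $x^{3/4}$.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{FI}, Friedlander and Iwaniec attached a sign to each prime
$p\equiv1\pmod 4$. If $p=u^2+v^2$ with $u,v>0$ and $u$ odd, then the {\em spin}
of $p$ is the Jacobi symbol $\leg vu$. They proved that the sum of the spins of
the primes up to $x$ is $O(x^{76/77})$. They also treated twists by characters
$\psi(w)=\xi(w)(w/|w|)^k$, where $\xi$ is a character of $(\Z[i]/q)^\times$ and
$k\in\Z$. Call $\mathfrak c(\psi)=q(1+|k|)$ the size of $\psi$, and put
\[
\Sigma(\psi;x)=\sum_{p\le x,\ p\equiv1\,(4)}\leg vu\psi(u+iv).
\]
The true order of these sums has remained open. The analogue of the Riemann
hypothesis would be
\begin{equation}\label{RH}
\Sigma(\psi;x)\ll_\epsilon x^{1/2}\big(\mathfrak c(\psi)x\big)^\epsilon,
\end{equation}
and this holds almost surely if the spins are replaced by independent random
signs. We show that \eqref{RH} is false. For all large $x$ there is a character
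of size at most $x^{1/3+\epsilon}$ for which $|\Sigma(\psi;y)|$ is
$\gg x^{2/3}(\log x)^{-7/6}$ at some $y\le x$. We also find the law behind the
failure. For a family of about $Q^2$ characters with moduli near $Q$, and for
$Q^{1+\epsilon}\le x\le Q^{4/3-\epsilon}$, the sums over the primes with
$u+iv\equiv1\pmod8$, weighted by $\log p$, are asymptotic in mean square to
$c(\xi)x^{3/4}$. Here $c(\xi)$ is independent of $x$ and has root mean square of
order $Q^{-1/4}$. These results are unconditional. They do not decide whether
the exponent $1/2$ fails for a single fixed character.

Spins and their generalisations \cite{FIMR} control the 16-rank of certain class
groups \cite{Mil}, and appear in Demeio's work on the Grunwald problem
\cite{De}. It is therefore useful to know how far they may be treated as random.
The closest earlier results concern cubic Gauss sums. Patterson \cite{Pa}
conjectured a bias of order $x^{5/6}/\log x$ in their sum over primes. Dunn and
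Radziwi\l\l\ \cite{DR} proved this under the generalised Riemann hypothesis, and
under the same hypothesis showed that cubic characters do not satisfy an optimal
large sieve. An unconditional proof of Patterson's conjecture is given in
\cite{OA}. We know of no earlier lower bound of this kind for the spin.

Section~\ref{kernel} describes a kernel in two ways, by determinants and by
characters. The reciprocity law for this kernel, and its use in passing to a
complementary divisor, are due to Friedlander and Iwaniec \cite{FI}, who needed
them for upper bounds. Switching divisors in a variance goes back to Hooley
\cite{Ho}. Section~\ref{tools} collects the analytic facts we need. In
Section~\ref{estimate} we compute the covariance of two spin sums, and explain
what limits the range. The main theorems are proved in Section~\ref{main}.

Young \cite{Yo} has proved an essentially optimal large sieve for the characters
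$(a,b)\mapsto\chi(a)\overline\chi(b)$, which are trivial on scalars. Our
characters restrict on scalars to a Jacobi symbol. As a by-product, we show that
the optimal large sieve fails for them by a power, even for coefficients
supported on primes.

\section{Two descriptions of a kernel}\label{kernel}

For $w=u+iv\in\Z[i]$ we write $N(w)=u^2+v^2$, and we call $w$ {\em primitive} if
$\gcd(u,v)=1$. Let $\calW$ be the set of primitive $w\equiv1\pmod8$ with
$u,v>0$, and let $\calP$ be the set of $w\in\calW$ of prime norm. For
$w\in\calW$ put $[w]=\leg vu$. For $w_1,w_2\in\calW$ put
\[
\Delta=\Delta(w_1,w_2)=u_1v_2-u_2v_1 .
\]
This vanishes only when $w_1=w_2$. If $q$ is a positive integer, we write $q'$
for its odd part, and $\chi_q$ for the Jacobi symbol $\leg{\cdot}{q'}$ viewed as
a Dirichlet character modulo $q$.

There is an element of ${\rm SL}_2(\Z)$ taking $(u_1,v_1)$ to $(1,0)$. It takes
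$(u_2,v_2)$ to $(\lambda,\Delta)$ for some integer $\lambda$ prime to $\Delta$.
So $w_2$ is congruent modulo $q$ to a rational integer multiple of $w_1$ if and
only if $q\mid\Delta$, and then the multiplier is $\lambda$ modulo $q$. We define
\[
K_q(w_1,w_2)=\begin{cases}\chi_q(\lambda)&\text{if }q\mid\Delta,\\
0&\text{otherwise.}\end{cases}
\]
In particular $K_q(w,w)=1$. The next statement is a form of
\cite[Lemma 17.1]{FI}.

\begin{proposition}\label{switch}
Let $w_1,w_2\in\calW$ be distinct, and let $|\Delta|=qt$. Then
$[w_1][w_2]K_q(w_1,w_2)=K_t(w_1,w_2)$.
\end{proposition}

\begin{proof}
Since $\chi_{qt}(\lambda)=\chi_q(\lambda)\chi_t(\lambda)$, it is enough to show
that $[w_1][w_2]=\chi_{|\Delta|}(\lambda)$. Let $n\ge0$ and replace $u_j$ by
$u_j+8nv_j$ for $j=1,2$. This preserves $\calW$, $\Delta$ and the class of
$\lambda$ modulo $\Delta$. It also preserves $[w_j]$, which for given $v_j$
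depends only on $u_j$ modulo $4v_j$. As $w_1$ is primitive, we can choose $n$ so
that $u_1$ becomes prime to $\Delta$. Then $\gcd(u_1,u_2)=1$, and
\[
\leg{\Delta}{u_1u_2}=\leg{-u_2v_1}{u_1}\leg{u_1v_2}{u_2}=[w_1][w_2]
\]
by quadratic reciprocity, because $u_1\equiv u_2\equiv1\pmod8$. By reciprocity
again, the left hand side is $\chi_{|\Delta|}(u_1u_2)$. Finally
$u_1u_2\equiv\lambda u_1^2\pmod\Delta$.
\end{proof}

Let $X(q)$ be the set of characters of $(\Z[i]/q)^\times$ whose restriction to
$(\Z/q)^\times$ is $\chi_q$. We extend characters by zero as usual. The set
$X(q)$ is a coset of the annihilator of $(\Z/q)^\times$. Hence
\[
|X(q)|=q\prod_{p\mid q}\Big(1-\frac{e_p}p\Big)\gg\frac q{\log 2q},
\qquad e_p=\leg{-4}p .
\]
Orthogonality gives our second description of the kernel. If $w_1,w_2\in\calW$
are prime to $q$, then
\begin{equation}\label{orth}
K_q(w_1,w_2)=\frac1{|X(q)|}\sum_{\xi\in X(q)}\xi(w_1)\overline{\xi(w_2)} .
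\end{equation}

Let $\calX$ be the set of primitive characters of $\Z[i]$ that induce a member
of some $X(q)$. For $\xi\in\calX$ let $f(\xi)$ be the least such $q$. There are
$O(F^2)$ characters $\xi\in\calX$ with $f(\xi)\le F$.

\begin{lemma}\label{mult}
A character $\xi\in\calX$ induces a member of $X(q)$ for at most
$2(y/f(\xi))^{1/2}$ integers $q\le y$.
\end{lemma}

\begin{proof}
Let $f=f(\xi)$ and let $q$ be such an integer. Then $\chi_q$ and $\chi_f$ agree
on the integers prime to $qf$, so $q'f'$ is a square. Put $g=\gcd(q,f)$. The
conductor of $\xi$ divides $g$, and $g'f'$ is a square. So $\xi$ induces a
member of $X(g)$, and therefore $g=f$. It follows that $q/f$ is a square or
twice a square.
\end{proof}

We call $\xi\in X(t)$ {\em major} if its conductor divides $8$, and {\em minor}
otherwise. A major character takes the value $1$ at every $w\in\calW$ prime to
$t$. Let $m(t)$ be the number of major characters in $X(t)$.

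\begin{lemma}\label{majorcount}
There is a constant $\gamma>0$ such that, for all $y>0$,
\[
\sum_{t\le y}\frac{t\,m(t)}{|X(t)|}=\gamma y^{1/2}+O(y^{1/4}).
\]
\end{lemma}

\begin{proof}
If $m(t)\ne0$, then $\chi_t$ has conductor dividing $8$, so $t=2^an^2$ with $n$
odd. In this case the major characters are those induced from $X(\gcd(t,8))$,
and $m(t)=\gcd(t,8)$. Moreover $t/|X(t)|=\sum_{d\mid n}h(d)$, where $h$ is the
multiplicative function supported on odd squarefree integers with
$h(p)=e_p/(p-e_p)$. As $|h(d)|\le1/\varphi(d)$, for all $z>0$ we have
\[
\sum_{\substack{n\le z\\ n\text{ odd}}}\sum_{d\mid n}h(d)
=\sum_dh(d)\Big(\frac z{2d}+O\big((z/d)^{1/2}\big)\Big)
=\frac{\gamma_0z}2+O(z^{1/2}),
\]
where $\gamma_0=\prod_p(1+h(p)/p)>0$. Put $z=(y/2^a)^{1/2}$, multiply by
$\gcd(2^a,8)$, and sum over $a\ge0$. This gives the result with
$\gamma=(7+5\sqrt2)\gamma_0/2$.
\end{proof}

\section{The analytic tools}\label{tools}

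We fix a smooth function $W\ge0$ on $\R$, supported in $[1,2]$, with integral
$1$. Implied constants may depend on $W$ and on the exponents $A$, $B$, $C$,
$\epsilon$ and $\eta$ below. Let $\calW(x)$ and $\calP(x)$ be the subsets of
$\calW$ and $\calP$ on which $x/2<N(w)\le x$. Given $x_1,x_2\ge1$ we write
$R=(x_1x_2)^{1/2}$. Then $|\Delta|\le R$ on $\calW(x_1)\times\calW(x_2)$.

\begin{lemma}\label{pairs}
For each integer $n\ne0$ there are $O(R)$ pairs in
$\calW(x_1)\times\calW(x_2)$ with $\Delta=n$.
\end{lemma}

\begin{proof}
We may assume $x_1\le x_2$. There are $O(x_1)$ choices for $w_1$. Then $w_2$ is
determined modulo $\Z w_1$, which leaves $O((x_2/x_1)^{1/2})$ choices.
\end{proof}

For $k\in\Z$ and $\tau\in\R$ put $\omega_{k,\tau}(w)=(w/|w|)^k|w|^{i\tau}$.

\begin{lemma}\label{separate}
Let $0<\delta\le1$. There is a function $\Omega$ on $\Z\times\R$, satisfying
\[
\Omega(k,\tau)\ll\delta(1+\delta|k|)^{-B}(1+|\tau|)^{-B}
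\]
for every $B>0$, such that on $\calW(x_1)\times\calW(x_2)$ we have
\[
W\Big(\frac{|\Delta|}{\delta R}\Big)=\sum_{k\in\Z}\int_\R\Omega(k,\tau)\,
\omega_{k,\tau}(w_1)\overline{\omega_{k,-\tau}(w_2)}\,d\tau .
\]
\end{lemma}

\begin{proof}
Put $\rho=\log(|w_1w_2|/R)$ and $\theta=\arg w_1-\arg w_2$. Then
$-1\le\rho\le0$ and $|\Delta|=Re^\rho|\sin\theta|$. Fix a smooth function $V$,
supported in $[-2,1]$ and equal to $1$ on $[-1,0]$. Since $W$ vanishes near $0$,
the function
\[
\Phi(\rho,\theta)=V(\rho)W(e^\rho|\sin\theta|/\delta)
\]
is smooth on $\R\times\R/2\pi\Z$. Its support has measure $O(\delta)$, and
$\partial_\rho^a\partial_\theta^b\Phi\ll_{a,b}\delta^{-b}$. The lemma follows by
Fourier inversion and integration by parts, on absorbing $R^{-i\tau}$
into~$\Omega$.
\end{proof}

\begin{lemma}\label{bessel}
Let $\eta>0$ and $F,K\ge1$, with $F^2K\le x^{1/2-\eta}$. For all complex numbers
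$a_w$ we have
\[
\sum_{\substack{\xi\in\calX\\ f(\xi)\le F}}\ \sum_{|k|\le K}
\Big|\sum_{w\in\calW(x)}a_w\xi(w)\omega_{k,0}(w)\Big|^2\ll x\sum_w|a_w|^2 .
\]
\end{lemma}

\begin{proof}
Fix a smooth function $V\ge0$, supported in $[1/4,2]$ and equal to $1$ on
$[1/2,1]$. By duality it is enough to show that the matrix with entries
\[
\sum_{w\in\Z[i]}V(N(w)/x)\,\xi_1(w)\overline{\xi_2(w)}\,\omega_{k_1-k_2,0}(w)
\]
has norm $O(x)$. It has $O(x)$ rows, and its diagonal entries are $O(x)$.

The function $\xi_1\overline{\xi_2}$ is periodic modulo a positive integer
$n\le F^2$. We apply Poisson summation in each class modulo $n$. The Fourier
transform of $V(|z|^2)\omega_{k_1-k_2,0}(z)$ at $y$ is $O((K/|y|)^B)$ for every
$B$, and $x^{1/2}/n\ge Kx^\eta$. So the non-zero frequencies contribute
$O(x^{-1})$. The zero frequency vanishes if $k_1\ne k_2$, by integration over
the argument. It also vanishes if $\xi_1\ne\xi_2$, since these are distinct
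primitive characters. Hence the entries off the diagonal are $O(x^{-1})$.
\end{proof}

We recall the Siegel--Walfisz theorem for Gaussian primes in sectors, a special
case of Mitsui's theorem \cite{Mit}. Let $A,C>0$. Uniformly for positive
integers $n\le(\log x)^A$, classes $c\in(\Z[i]/n)^\times$ and
$0\le\beta\le2\pi$, we have
\[
\sum_{\substack{N(w)\le x\text{ prime}\\ w\equiv c\,(n),\ 0<\arg w\le\beta}}
\log N(w)=\frac{2\beta x}{\pi\,|(\Z[i]/n)^\times|}+O\big(x(\log x)^{-C}\big).
\]
Now let $\xi$ be a primitive character whose conductor divides a positive
integer $n\le(\log x)^A$. We sum over the classes modulo $8n$ that are $1$
modulo $8$. For $x/2\le y\le x$ and $0\le\beta\le\pi/2$ this gives
\begin{equation}\label{SW}
\sum_{\substack{w\in\calP,\ N(w)\le y\\ \arg w\le\beta}}\xi(w)\log N(w)
=\iota(\xi)\frac{\beta y}{16\pi}+O\big(x(\log x)^{-C}\big),
\end{equation}
where $\iota(\xi)$ is $1$ if the conductor of $\xi$ divides $8$, and is $0$
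otherwise.

\section{The main estimate}\label{estimate}

Let $Q$ be large. For functions $G_1,G_2$ on the disjoint union of the sets
$X(q)$ with $Q\le q\le2Q$, we define
\[
\langle G_1,G_2\rangle=\frac1Q\sum_qW\Big(\frac qQ\Big)\frac1{|X(q)|}
\sum_{\xi\in X(q)}G_1(\xi)\overline{G_2(\xi)},
\qquad\|G\|^2=\langle G,G\rangle .
\]
Since $\|1\|^2=1+O(1/Q)$, we may think of $\|G\|^2$ as a mean square. For an
interval $I$ let
\[
S_I(\xi)=\sum_{w\in\calP,\ N(w)\in I}[w]\,\xi(w)\log N(w).
\]
We also define the positive constants
\[
J=\int_0^{\pi/2}\!\!\int_0^{\pi/2}
\frac{d\theta_1\,d\theta_2}{|\sin(\theta_1-\theta_2)|^{1/2}},\qquad
\kappa_1=\frac\gamma2\int\frac{W(s)}{s^{1/2}}\,ds,\qquad
\kappa=\frac{\kappa_1J}{144\pi^2}.
\]

\begin{theorem}\label{cov}
Let $\epsilon,A>0$. For $j=1,2$ let $I_j=(y_j,x_j]$, where $x_j/2\le y_j\le x_j$
and $Q^{1+\epsilon}\le x_j\le Q^{4/3-\epsilon}$. Then
\[
\langle S_{I_1},S_{I_2}\rangle=\frac\kappa{Q^{1/2}}\prod_{j=1}^2
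\big(x_j^{3/4}-y_j^{3/4}\big)
+O\Big(\frac{(x_1x_2)^{3/4}}{Q^{1/2}(\log Q)^A}\Big).
\]
\end{theorem}

The proof is divided into three lemmas. In them $w_j$ runs over the elements of
$\calP$ with norm in $I_j$, and $\ell_j=\log N(w_j)$. We put
\[
T=R/Q,\qquad H=Q^{1/2}R^{3/2}=R^2T^{-1/2},\qquad L=(\log Q)^{2A+4}.
\]
We call a quantity {\em negligible} if it is $O(H(\log Q)^{-A})$. The hypotheses
on $x_1$ and $x_2$ imply
\begin{equation}\label{Trange}
T\ge Q^\epsilon,\qquad T^2\le x_j^{1/2}Q^{-3\epsilon/2}\quad(j=1,2).
\end{equation}

\begin{lemma}\label{flip}
Up to a negligible error, $Q\langle S_{I_1},S_{I_2}\rangle$ is equal to
\begin{equation}\label{dual}
\sum_{t\le T}\frac1{|X(t)|}\sum_{\xi\in X(t)}\ \sum_{w_1,w_2}\ell_1\ell_2\,
\xi(w_1)\overline{\xi(w_2)}\,W\Big(\frac{|\Delta|}{tQ}\Big).
\end{equation}
\end{lemma}

\begin{proof}
The prime $N(w_j)$ exceeds both $2Q$ and $T$, so \eqref{orth} applies to every
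modulus that occurs. Thus
\[
Q\langle S_{I_1},S_{I_2}\rangle=\sum_{w_1,w_2}\ell_1\ell_2
\sum_qW\Big(\frac qQ\Big)[w_1][w_2]K_q(w_1,w_2).
\]
The terms with $w_1=w_2$ contribute $O(QR\log Q)=O(HT^{-1/2}\log Q)$, which is
negligible. In the other terms $q$ divides $\Delta$. We put $t=|\Delta|/q$, so
that $t\le T$, and apply Proposition~\ref{switch} followed by \eqref{orth}. This
gives \eqref{dual}, whose terms with $w_1=w_2$ vanish because $W(0)=0$.
\end{proof}

The spin does not appear in \eqref{dual}.

\begin{lemma}\label{major}
Up to a negligible error, the major characters contribute
$\kappa Q^{1/2}\prod_j(x_j^{3/4}-y_j^{3/4})$ to \eqref{dual}.
\end{lemma}

\begin{proof}
Lemma~\ref{majorcount} and partial summation give, for all $z>0$,
\[
\sum_t\frac{m(t)}{|X(t)|}W\Big(\frac zt\Big)=\kappa_1z^{-1/2}+O(z^{-3/4}).
\]
We use this with $z=|\Delta|/Q$. By Lemma~\ref{pairs} the total error is
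\[
\ll(\log Q)^2Q^{3/4}R\sum_{n\le R}n^{-3/4}\ll HT^{-1/4}(\log Q)^2,
\]
which is negligible. Writing $\theta_j=\arg w_j$, we are left with
\[
\kappa_1Q^{1/2}\sum_{w_1\ne w_2}
\frac{\ell_1\ell_2}{N(w_1w_2)^{1/4}}\,|\sin(\theta_1-\theta_2)|^{-1/2}.
\]

Replace the last factor by its minimum with $L^{1/2}$. This affects only pairs
with $|\Delta|\le R/L$. By Lemma~\ref{pairs} the error is
$O(HL^{-1/2}(\log Q)^2)$, which is negligible. We may now include the terms with
$w_1=w_2$, again with negligible error.

Divide each of $I_1$, $I_2$ and $[0,\pi/2]$ into $\lceil L^3\rceil$ equal parts.
On each of the resulting boxes in $(N(w_1),\theta_1,N(w_2),\theta_2)$, the
coefficient of $\ell_1\ell_2$ varies by $O(R^{-1/2}L^{-3/2})$. So \eqref{SW},
with $\xi=1$ and $C$ large, allows us to replace the sum over $w_j$ with weight
$\ell_j$ by an integral against $dN\,d\theta/16\pi$, with negligible error.
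Removing the truncation changes the angular integral by $O(L^{-1/2})$. The main
term is therefore
\[
\frac{\kappa_1JQ^{1/2}}{(16\pi)^2}\prod_{j=1}^2\int_{y_j}^{x_j}N^{-1/4}\,dN
=\kappa Q^{1/2}\prod_{j=1}^2\big(x_j^{3/4}-y_j^{3/4}\big).\qedhere
\]
\end{proof}

\begin{lemma}\label{minor}
The contribution of the minor characters to \eqref{dual} is negligible.
\end{lemma}

\begin{proof}
Put $P_j(\xi,k,\tau)=\sum_{w_j}\ell_j\xi(w_j)\omega_{k,\tau}(w_j)$. This depends
only on the primitive character inducing $\xi$, which we also call $\xi$. We
apply Lemma~\ref{separate} with $\delta=t/T$. Since
$\delta/|X(t)|\ll(\log Q)/T$, the contribution is
\[
\ll\frac{\log Q}T\sum_{t\le T}\ \sum_{\substack{\xi\in X(t)\\ \text{minor}}}
\ \sum_k\int_\R\frac{|P_1(\xi,k,\tau)P_2(\xi,k,-\tau)|}
{(1+t|k|/T)^B(1+|\tau|)^B}\,d\tau .
\]
Split the sum into blocks $U<t\le2U$, where $U=T/2,T/4,\dots$ and $2U\ge1$. In
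such a block put $K=Q^{\epsilon/2}T/U$. If $B\ge4$ is large in terms of
$\epsilon$, then the terms with $|k|>K$ contribute $O(1)$ in total, by the
trivial bound $P_j\ll x_j$.

By \eqref{Trange} we have $(2U)^2K\le x_j^{1/2-\epsilon/2}$ for $Q$ large. So
Lemma~\ref{bessel} gives, uniformly in $\tau$,
\[
\sum_{f(\xi)\le2U}\ \sum_{|k|\le K}|P_j(\xi,k,\tau)|^2\ll x_j^2\log Q .
\]
By Lemma~\ref{mult}, a character $\xi\in\calX$ with $f(\xi)\ge F$ occurs
$O((U/F)^{1/2})$ times in the block. By the Cauchy--Schwarz inequality, these
characters contribute
\[
\ll\frac{(\log Q)^2}T\Big(\frac UF\Big)^{1/2}R^2
=H(\log Q)^2\Big(\frac U{TF}\Big)^{1/2}.
\]
We use this with $F=1$ when $U\le T/L$, and with $F=L$ when $U>T/L$. The sum
over all blocks is $O(HL^{-1/2}(\log Q)^2)$, which is negligible.

The remaining terms have $t>T/L$ and $f(\xi)<L$. They involve $O(L^2)$
characters, each occurring $O(T^{1/2})$ times. For these characters \eqref{SW}
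has no main term, and partial summation in the norm and the argument gives
\[
P_j(\xi,k,\tau)\ll(1+|k|)(1+|\tau|)\,x_j(\log Q)^{-C}.
\]
Since $\sum_k(1+|k|)^2(1+|k|/L)^{-4}\ll L^3$, they contribute
$O(HL^5(\log Q)^{1-2C})$. This is negligible when $C$ is large.
\end{proof}

Theorem~\ref{cov} follows on combining Lemmas \ref{flip}, \ref{major} and
\ref{minor}.

Let $\Lambda(F,x)$ be the least constant such that
\[
\sum_{\substack{\xi\in\calX\\ f(\xi)\le F}}
\Big|\sum_{w\in\calP(x)}a_w\xi(w)\Big|^2\le\Lambda(F,x)\sum_w|a_w|^2
\]
for all complex numbers $a_w$. The outer sum is over $O(F^2)$ distinct primitive
characters, so an optimal large sieve would read
$\Lambda(F,x)\ll(F^2+x)^{1+\epsilon}$.

\begin{corollary}\label{sieve}
Let $0<\epsilon<1/8$. For all large $x$ there exists $F$ with $1\le F\le x$ and
$\Lambda(F,x)\ge x^{1/8-\epsilon}(F^2+x)$.
\end{corollary}

\begin{proof}
Take $Q=x^{3/4+\epsilon}$ and $I=(x/2,x]$. Theorem~\ref{cov} gives
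$Q\|S_I\|^2\gg Q^{1/2}x^{3/2}$. Let $M$ be the largest value of
$\Lambda(F,x)/(F^2+x)$ for $F=2Q,Q,Q/2,\dots$ with $F\ge1$. We group the
characters according to the size of $f(\xi)$ and use Lemma~\ref{mult}. As
$x\le Q^{3/2}$, we obtain
\[
Q\|S_I\|^2\ll\frac{\log Q}Q\sum_F\Big(\frac QF\Big)^{1/2}M(F^2+x)\,x\log x
\ll MQx(\log x)^2 .
\]
Hence $M\gg x^{1/8-\epsilon/2}(\log x)^{-2}$.
\end{proof}

\begin{Remark}
The restriction $x_j\le Q^{4/3-\epsilon}$ comes from Lemma~\ref{bessel}. A
better large sieve for the complementary moduli would widen the range, but would
not reach a fixed character. When $Q$ is bounded, the moduli $t$ are as large as
the norms of the primes, and \eqref{dual} is no easier than the original sum.
\end{Remark}

\section{The main theorems}\label{main}

We write $S_x=S_{(0,x]}$ and keep the norm $\|\cdot\|$ of
Section~\ref{estimate}.

\begin{theorem}\label{law}
For each large $Q$ there are complex numbers $c(\xi)$, for $\xi\in X(q)$ and
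$Q\le q\le2Q$, with the following properties. For every $A>0$,
\[
\|c\|^2=\kappa Q^{-1/2}\big(1+O((\log Q)^{-A})\big).
\]
For every $A,\epsilon>0$, uniformly for
$Q^{1+\epsilon}\le x\le Q^{4/3-\epsilon}$,
\[
\big\|S_x-x^{3/4}c\big\|^2\ll(\log Q)^{-A}\,\big\|x^{3/4}c\big\|^2 .
\]
\end{theorem}

\begin{proof}
We may assume $\epsilon<1/10$. Put $z=Q^{1+\epsilon/2}$. For any
$w_1,w_2\in\calP$, the right hand side of \eqref{orth} has absolute value at most
$1$, and vanishes unless $q\mid\Delta$. By the divisor bound,
\[
\|S_z\|^2\le Q^{-1+o(1)}(Qz+z^2)\le Q^{1+\epsilon+o(1)} .
\]
This is smaller by a power of $Q$ than $Q^{-1/2}x^{3/2}$, which is at least
$Q^{1+3\epsilon/2}$.

Let $x$ and $\tilde x$ be in the stated range. We cut $(z,x]$ at the points
$x/2,x/4,\dots$, do the same for $(z,\tilde x]$, and apply Theorem~\ref{cov}
with $\epsilon/2$ to each pair of pieces. The main terms telescope and the
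errors form geometric series. Restoring $S_z$ by the Cauchy--Schwarz inequality,
we find
\[
\langle S_x,S_{\tilde x}\rangle
=\kappa Q^{-1/2}(x\tilde x)^{3/4}\big(1+O((\log Q)^{-A})\big).
\]
Now take $\tilde x=Q^{6/5}$ and $c=\tilde x^{-3/4}S_{\tilde x}$. Both assertions
follow on expanding the squares.
\end{proof}

Thus $\|S_x\|$ has order $x^{1/2}(x/Q)^{1/4}$. For a lower bound alone, we can
discard the minor characters by positivity. This allows smaller moduli, and
needs no information about how the primes are distributed.

\begin{theorem}\label{omega}
Let $\epsilon>0$ and let $x$ be large. Let $\calA$ be any subset of $\calP(x)$
with $n\ge x^{3/4}$ elements. Then there are $q\ge1$, $\xi\in X(q)$, $k\in\Z$
and $y\le x$, with $q(1+|k|)\le x^{1+\epsilon}n^{-2/3}$, such that
\[
\Big|\sum_{w\in\calA,\ N(w)\le y}[w]\,\xi(w)(w/|w|)^k\Big|\gg n^{7/6}x^{-1/2}.
\]
\end{theorem}

\begin{proof}
Let $M$ be the maximum of the left hand side over the stated ranges. Put
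$T=c_0n^{2/3}$ and $Q=x/T$, where $c_0>0$ is a small constant. For large $x$,
the elements of $\calA$ are prime to all positive integers up to $\max(2T,Q)$.
Consider
\[
D=\sum_tW\Big(\frac tT\Big)\sum_{w_1,w_2\in\calA}K_t(w_1,w_2)
=\sum_t\frac{W(t/T)}{|X(t)|}\sum_{\xi\in X(t)}
\Big|\sum_{w\in\calA}\xi(w)\Big|^2 .
\]
Keeping only the major characters, and using Lemma~\ref{majorcount}, we get
$D\gg n^2T^{-1/2}$. The terms with $w_1=w_2$ contribute $O(nT)$, which is at
most $D/2$ if $c_0$ is small enough. We apply Proposition~\ref{switch} to the
other terms, and obtain
\[
n^2T^{-1/2}\ll\sum_{q\le Q}\ \sum_{w_1,w_2\in\calA}[w_1][w_2]K_q(w_1,w_2)\,
W\Big(\frac{|\Delta|}{qT}\Big).
\]

Expand $K_q$ by \eqref{orth}, and expand the weight by Lemma~\ref{separate},
with $R=x$ and $\delta=q/Q$. The terms with $|k|>x^{\epsilon/2}/\delta$
contribute $O(1)$. The others have
$q(1+|k|)\le2x^{\epsilon/2}Q\le x^{1+\epsilon}n^{-2/3}$. For these, partial
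summation gives
\[
\sum_{w\in\calA}[w]\,\xi(w)\omega_{k,\tau}(w)\ll(1+|\tau|)M .
\]
Since $\sum_k\int|\Omega(k,\tau)|(1+|\tau|)^2\,d\tau\ll1$, we conclude that
$n^2T^{-1/2}\ll QM^2+1$. Therefore $M^2\gg n^2T^{1/2}/x\gg n^{7/3}/x$.
\end{proof}

\begin{corollary}
Let $\epsilon>0$. For all large $x$ there are a character $\psi$ with
$\mathfrak c(\psi)\le x^{1/3+\epsilon}$, and $y\in[x/2,x]$, such that
\[
|\Sigma(\psi;y)|\gg x^{2/3}(\log x)^{-7/6}.
\]
In particular \eqref{RH} is false, and remains false if $1/2$ is replaced by any
exponent less than $2/3$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{omega}, with $\epsilon/2$, to $\calA=\calP(x)$. By \eqref{SW}
we have $n\asymp x/\log x$. Let $\psi_0$ and $y$ be the character and the
endpoint obtained. The condition $w\equiv1\pmod8$ is detected by averaging over
the characters $\rho$ of $(\Z[i]/8)^\times$. So the sum in the theorem is the
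average of $\Sigma(\psi_0\rho;y)-\Sigma(\psi_0\rho;x/2)$, and one of these sums
is as large as required. Finally
$\mathfrak c(\psi_0\rho)\le8\,\mathfrak c(\psi_0)\le x^{1/3+\epsilon}$.
\end{proof}

\begin{thebibliography}{99}
\frenchspacing

\bibitem{De}
J.L. Demeio, {\em Solvable descent and the Grunwald problem for solvable
groups}, arXiv:2604.18099, 2026.

\bibitem{DR}
A. Dunn and M. Radziwi\l\l, Bias in cubic Gauss sums: Patterson's conjecture,
{\em Ann. of Math.} {\bf 200} (2024), 967--1057.

\bibitem{FI}
J. Friedlander and H. Iwaniec, The polynomial $X^2+Y^4$ captures its primes,
{\em Ann. of Math.} {\bf 148} (1998), 945--1040.

\bibitem{FIMR}
J.B. Friedlander, H. Iwaniec, B. Mazur and K. Rubin, The spin of prime ideals,
{\em Invent. Math.} {\bf 193} (2013), 697--749.

\bibitem{Ho}
C. Hooley, On the Barban--Davenport--Halberstam theorem. I,
{\em J. reine angew. Math.} {\bf 274/275} (1975), 206--223.

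\bibitem{Mil}
D. Milovic, On the 16-rank of class groups of ${\mathbb Q}(\sqrt{-8p})$ for
$p\equiv-1\bmod4$, {\em Geom. Funct. Anal.} {\bf 27} (2017), 973--1016.

\bibitem{Mit}
T. Mitsui, Generalized prime number theorem, {\em Jap. J. Math.} {\bf 26}
(1956), 1--42.

\bibitem{OA}
OpenAI, {\em An unconditional first moment for cubic Gauss sums}, preprint,
September 2026, github.com/openai/math.

\bibitem{Pa}
S.J. Patterson, On the distribution of Kummer sums,
{\em J. reine angew. Math.} {\bf 303/304} (1978), 126--143.

\bibitem{Yo}
M.P. Young, {\em The large sieve for self-dual Eisenstein series of varying
levels}, arXiv preprint, 2022.

\end{thebibliography}
\end{document}
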